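\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The Composition Tableau: a Short Proof]{A Short Proof that the Composition Tableau gives a Weierstrass Section for Parabolic Adjoint Action in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}.
Fittouhi and Joseph attached a ``composition tableau'' to each parabolic subgroup $P$ of $SL(n,\mathbb C)$. They proved that it defines a Weierstrass section for the action of the derived group of $P$ on the nilradical. We give a short, self-contained proof. The combinatorial part is a single left-to-right induction with two cases. Nothing is assumed about the invariant algebra: the invariance of the Benlolo--Sanderson polynomials is read off from an exterior power of $(1-x)^{-1}$, and the fact that they generate comes out as a corollary. We also shorten the identification of this section with the ``canonical'' one constructed earlier by the same authors.

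\section{Introduction}\label{1}

\subsection{Weierstrass Sections}\label{1.1}

Suppose that an algebraic group $H$ acts linearly on a complex vector space $M$. An affine subspace $e+V$ of $M$ is a \emph{Weierstrass section} if restriction of functions is an isomorphism $\mathbb C[M]^H\to\mathbb C[e+V]$. The terminology is that of Popov and Vinberg \cite{PV}, and the model example is Kostant's slice \cite{K}.

\subsection{Parabolic Adjoint Action}\label{1.2}

We take $M$ to be the nilradical $\mathfrak m$ of the Lie algebra of a parabolic subgroup $P\subset SL(n,\mathbb C)$, and $H$ to be the derived group $P'$. Set $I=\mathbb C[\mathfrak m]^{P'}$. Richardson's dense orbit theorem \cite{R} implies that $I$ is a polynomial algebra. Generators were proposed by Benlolo and Sanderson \cite{BS}, and their proposal was confirmed by Joseph and Melnikov \cite{JM}.

Fittouhi and Joseph constructed a Weierstrass section in \cite{FJ1} and a canonical one in \cite{FJ2}, which they studied further in \cite{FJ3}. In \cite{FJ4} they introduced the composition tableau. Their main theorem \cite[Thm.~5.8, Sect.~5.9]{FJ4} is that the affine space $e+V$ read off from this tableau is a Weierstrass section, for every $P$. They later extended the construction to ``component tableaux'' \cite[Thm.~5.2.6]{FJ5}, as part of a study of the components of the nilfibre which continues in \cite{FJ6,F}. We do not treat those further tableaux.

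The proof in \cite[5.5--5.8]{FJ4} examines left and right going lines with each of two labels, then column staircases and adjacent column staircases, and ends with a downward induction on rows. To pass from there to invariants it uses three results from other papers: the invariance of the Benlolo--Sanderson polynomials \cite{BS,JM}, an evaluation lemma \cite[Lemma~4.2.5]{FJ1}, and the theorem that these polynomials generate $I$ \cite[Cor.~5.2.6]{FJ1}.

\subsection{The Present Approach}\label{1.3}

Our proof needs neither that analysis nor those three results. It rests on two observations.

First, the top $s$ entries of a column of the composition tableau record where $s$ disjoint composite lines must stand once they have passed that column. Each step from left to right is then forced.

Secondly, between neighbouring columns of height $s$, the top degree part of $\bigwedge^s(1-x)^{-1}$ is an equivariant matrix with just one non-zero entry. That entry is therefore a semi-invariant, and it comes already written as a sum over disjoint composite lines.

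Together these make restriction to $e+V$ surjective. Injectivity then requires only an upper bound on the transcendence degree of $I$. The results we quote are the Lindstr\"om--Gessel--Viennot lemma and the formula for the dimension of the centralizer of a nilpotent matrix.

The theorem, the tableau, and the idea of isolating one monomial of an invariant by means of disjoint composite lines are due to Fittouhi and Joseph. The upper bound uses the Richardson element of Br\"ustle, Hille, Ringel and R\"ohrle \cite{BHRR}. It follows the standard way of counting semi-invariants through a generic stabilizer \cite{SK}; a count through a regular $P'$ orbit is also the approach of \cite[3.6.6]{FJ1}.

\subsection{Summary of Contents}\label{1.4}

Section \ref{2} fixes notation. Section \ref{3} defines $e+V$ and proves a slightly stronger form of \cite[Thm.~5.8]{FJ4}. Section \ref{4} treats the invariants, and the main result is Theorem \ref{5.1}. Section \ref{6} is a complement, not used in that proof. It identifies $e+V$ with the section of \cite{FJ2}, and for this it quotes properties of the latter.

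\section{Preliminaries}\label{2}

\subsection{Diagrams}\label{2.1}

Let $(c_1,\ldots,c_k)$ be a composition of $n$. Its diagram $\mathscr D$ has columns $C_1,\ldots,C_k$ from left to right, where $C_j$ consists of the boxes $b_{1,j},\ldots,b_{c_j,j}$ from top to bottom. The box $b_{i,j}$ lies in row $R_i$, and $R^s=R_1\cup\cdots\cup R_s$. We number the boxes $1,\ldots,n$, going down each column in turn, and identify a box with its number.

Two columns of the same height are \emph{neighbouring} if no column between them has that height. Let $J$ be the set of $j$ such that $C_j$ has a left neighbour, and set $g=|J|$. The heights $c_j$ with $j\notin J$ are pairwise distinct.

\subsection{Matrices}\label{2.2}

The columns of $\mathscr D$ divide an $n\times n$ matrix into blocks. Let $\hat P\subset GL(n,\mathbb C)$ be the group of block upper triangular matrices, and write $p_1,\ldots,p_k$ for the diagonal blocks of $p\in\hat P$. Then $P=\hat P\cap SL(n,\mathbb C)$ and
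$$P'=\{p\in\hat P\mid \det p_j=1\text{ for all }j\}.$$
These groups act by conjugation on the space $\mathfrak m$ of strictly block upper triangular matrices.

\subsection{Systems of Composite Lines}\label{2.3}

A \emph{line} $a\to b$ is a pair of boxes with $b$ in a column strictly to the right of $a$. The corresponding matrix units $E_{a,b}$ form a basis of $\mathfrak m$. A \emph{composite line} is a path $a_0\to a_1\to\cdots\to a_m$ with $m\geq0$. An \emph{$s$-system} is a set of $s$ composite lines, no two of which share a box. It meets $C_j$ in at most $\min(c_j,s)$ boxes.

\medskip

\textbf{Definition.} Let $C_u,C_v$ $(u<v)$ be neighbouring columns of height $s$. A \emph{full system} for this pair is an $s$-system going from $C_u$ to $C_v$ which meets $C_j$ in exactly $\min(c_j,s)$ boxes whenever $u\leq j\leq v$.

\section{The Composition Tableau}\label{3}

\subsection{A Recursion for the Columns}\label{3.1}

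The composition tableau has columns $T_1,\ldots,T_k$. Each is a sequence $(T_j(i))_{i\geq1}$ of boxes and zeros, where zero means an empty place. Starting from $T_0=(0,0,\ldots)$, set
\begin{equation}\label{rec}
T_j(i)=\begin{cases}
b_{i,j}&\text{if } i\leq c_j,\\
T_{j-1}(c_j)&\text{if } i=c_j+1\text{ and }j\in J,\\
T_{j-1}(i)&\text{otherwise.}
\end{cases}
\end{equation}
Thus $T_j$ is $C_j$ followed by a subsequence of $T_{j-1}$. Write $T_j^s=\{T_j(1),\ldots,T_j(s)\}$.

\medskip

\textbf{Remark.} This is the tableau $\mathscr T(\infty)$ of \cite[4.7]{FJ4}. There the entries are propagated rightwards one at a time, with priority to later columns of $\mathscr D$ and then to higher boxes. An entry in row $i$ passes to row $i$ of column $j$ if $c_j<i$, and to row $i+1$ if $c_j=i$ and $j\in J$, provided that the place is vacant. Otherwise it stops. The only possible competition is between $T_{j-1}(c_j)$ and $T_{j-1}(c_j+1)$, for $j\in J$. By induction each column lists its entries in order of priority, so the former wins. This gives \eqref{rec}.

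\subsection{The Labelled Lines}\label{3.2}

The family $\ell(\mathscr D)$ of \cite[5.3, 5.4]{FJ4} consists of the following lines, for each $j$. A line which would start at $0$ is omitted.
\begin{enumerate}
\item[(A)] The lines $T_{j-1}(i)\to b_{i,j}$ for $i\leq c_j$. The label is $\ast$ if $i=c_j$ and $j\in J$, and is $1$ otherwise.
\item[(B)] If $j\in J$, the line $T_{j-1}(c_j+1)\to b_{c_j,j}$, with label $1$.
\end{enumerate}
Let $e$ be the sum of the $E_{a,b}$ over the lines with label $1$. Let $V$ be the span of the $E_{a,b}$ over the lines with label $\ast$.

\subsection{Discarded Boxes}\label{3.3}

\begin{lemma}\leavevmode
\begin{enumerate}
\item[(i)] The non-zero terms of $T_j$ are distinct boxes of $C_1\cup\cdots\cup C_j$, and $T_j(i)\neq0$ for $i\leq\max(c_1,\ldots,c_j)$.
\item[(ii)] A box occurs in $T_{j-1}$ but not in $T_j$ if and only if it starts a line with label $1$ ending in $C_j$. In that case no other line of $\ell(\mathscr D)$ from this box ends in $C_j$ or further right.
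\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{rec} by induction. Note here that if $j\in J$, then an earlier column has height $c_j$, so $T_{j-1}(c_j)\neq0$.

The terms of $T_{j-1}$ discarded by \eqref{rec} are those in places $1,\ldots,c_j$ if $j\notin J$, and those in places $1,\ldots,c_j-1,c_j+1$ if $j\in J$. These are the places from which (A) and (B) draw a line with label $1$. Each term starts at most one line into $C_j$. A discarded box never returns, so it starts no later line.
\end{proof}

In particular, each $j\in J$ contributes exactly one line with label $\ast$. Let $y_j$ be the corresponding matrix entry, viewed as a function on $e+V$. Then $\mathbb C[e+V]$ is the polynomial algebra in the $g$ variables $y_j$.

\subsection{The Unique Full System}\label{3.4}

\begin{prop}
Let $C_u,C_v$ be neighbouring columns of height $s$. Exactly one full system for this pair can be formed from the lines of $\ell(\mathscr D)$. Its boxes are those of $R^s\cap(C_u\cup\cdots\cup C_v)$. Its line into $b_{s,v}$ has label $\ast$, and all its other lines have label $1$.
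\end{prop}

\begin{proof}
Given such a system, take from each composite line its last box in $C_u\cup\cdots\cup C_j$, and call the resulting set the \emph{front} at $j$. The front at $u$ is $C_u=T_u^s$. Let $u<j\leq v$, and suppose that the front at $j-1$ is $T_{j-1}^s$. We show that the lines into $C_j$ are forced and that the front at $j$ is $T_j^s$.

\emph{Suppose $c_j\geq s$.} All $s$ composite lines must enter $C_j$. The only lines from $T_{j-1}^s$ to $C_j$ are $T_{j-1}(i)\to b_{i,j}$ for $i\leq s$. So these are used, and the new front is $T_j^s$. A label $\ast$ occurs just when $i=c_j=s$, that is, on the line into $b_{s,v}$.

\emph{Suppose $c_j<s$.} The first $c_j+1$ terms of $T_{j-1}$ lie in the front. Hence so do the $c_j$ terms discarded in forming $T_j$. The composite lines standing at these boxes have yet to reach $C_v$, so by Lemma \ref{3.3}(ii) they must take the lines with label $1$ into $C_j$. This fills $C_j$. The front loses the discarded boxes and gains $C_j$, so it becomes $T_j^s$.

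This proves uniqueness. Conversely, at each step the lines just listed join distinct boxes of the front bijectively to the boxes of $C_j\cap R^s$. Hence they do form a full system, with the stated boxes and labels.
\end{proof}

\textbf{Remark.} A disjoint union of composite lines from $C_u$ to $C_v$ which passes through every box of $R^s\cap(C_u\cup\cdots\cup C_v)$ is a full system. Thus the proposition contains \cite[Thm.~5.8]{FJ4}. It also rules out full systems which leave $R^s$.

\section{The Invariants}\label{4}

\subsection{Minors and Composite Lines}\label{4.1}

Let $\Gamma$ be an $s$-system, with set of starting boxes $A$ and set of final boxes $B$. Let $\sgn\Gamma$ be the sign of the induced bijection $A\to B$, both sets being taken in increasing order. For $x\in\mathfrak m$, let $x^\Gamma$ be the product of the entries $x_{a,b}$ over the lines $a\to b$ of $\Gamma$.

Write $\bigwedge^sX$ for the matrix of $s\times s$ minors of a matrix $X$. Since $(1-x)^{-1}=1+x+x^2+\cdots$ is the generating matrix of composite lines, the Lindstr\"om--Gessel--Viennot lemma \cite{L,GV} states that
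\begin{equation}\label{lgv}
\Big({\textstyle\bigwedge^s}(1-x)^{-1}\Big)_{A,B}=\sum_\Gamma(\sgn\Gamma)\,x^\Gamma,
\end{equation}
where the sum is over all $s$-systems from $A$ to $B$.

\subsection{Semi-invariance}\label{4.2}

For $v\in J$, let $C_u$ be the left neighbour of $C_v$ and let $s$ be their height. Set
$$f_v(x)=\sum_{\Gamma}(\sgn\Gamma)\,x^\Gamma,$$
where the sum is over all full systems for $C_u,C_v$, whether or not their lines lie in $\ell(\mathscr D)$.

\begin{lemma}
For $p\in\hat P$ one has $f_v(pxp^{-1})=(\det p_u)(\det p_v)^{-1}f_v(x)$. In particular $f_v\in I$.
\end{lemma}

\begin{proof}
Taking the principal submatrix on $C_u\cup\cdots\cup C_v$ respects products of block upper triangular matrices. So we may assume that $u=1$ and $v=k$.

Set $d=\sum_j\min(c_j,s)-s$, and let $\Phi(x)$ be the part of $\bigwedge^s(1-x)^{-1}$ which is homogeneous of degree $d$ in $x$. Since $\bigwedge^s$ is multiplicative and conjugation is linear in $x$,
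\begin{equation}\label{equi}
\Phi(pxp^{-1})=({\textstyle\bigwedge^s}p)\,\Phi(x)\,({\textstyle\bigwedge^s}p^{-1}).
\end{equation}
An $s$-system has $d$ lines exactly when it has $d+s$ boxes, that is, when it meets every $C_j$ in the maximum number $\min(c_j,s)$ of boxes. It then contains all of $C_1$ and $C_k$, so it goes from $C_1$ to $C_k$ and is full. By \eqref{lgv}, the matrix $\Phi(x)$ therefore has $f_v(x)$ in position $(C_1,C_k)$ and zeros elsewhere. Now compare the entries in this position on the two sides of \eqref{equi}.
\end{proof}

\textbf{Remark.} Keep $u=1$ and $v=k$. By Jacobi's formula for the minors of an inverse, $\pm f_v$ is the leading term of the upper right minor of $1+x$ of size $n-s$. So up to sign $f_v$ is the Benlolo--Sanderson invariant, as presented in \cite[3.6.3]{FJ1}.

\subsection{An Upper Bound}\label{4.3}

\begin{lemma}
The transcendence degree of $I$ is at most $g$.
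\end{lemma}

\begin{proof}
Let $x_0\in\mathfrak m$ be the sum of the $E_{a,b}$ such that $b$ is the next box to the right of $a$ in the same row. The Jordan blocks of $x_0$ are given by the rows of $\mathscr D$. Hence its centralizer in $GL(n,\mathbb C)$ has dimension $\sum_jc_j^2$ \cite[6.1]{CM}. This equals $\dim\hat P-\dim\mathfrak m$, so the orbit $\hat P.x_0$ is dense in $\mathfrak m$.

Let $S$ be the torus of diagonal matrices having a constant value $t_i$ on the boxes of each row $R_i$. It fixes $x_0$. Let $Z$ be the $g$-dimensional torus of diagonal matrices equal to $1$ outside the boxes $b_{1,j}$, $j\in J$.

Take $p\in\hat P$. For $\sigma\in S$ one has $\det\sigma_j=t_1\cdots t_{c_j}$. The $c_j$ with $j\notin J$ are distinct, so we can choose $\sigma$ with $\det\sigma_j=\det p_j$ for all $j\notin J$. We can then choose $z\in Z$ with $\det(z\sigma)_j=\det p_j$ for all $j$. Thus $p\in P'z\sigma$.

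It follows that $P'Z.x_0=\hat P.x_0$ is dense in $\mathfrak m$. So sending $f$ to the function $z\mapsto f(z.x_0)$ embeds $I$ in $\mathbb C[Z]$.
\end{proof}

\section{The Weierstrass Section}\label{5}

\subsection{The Main Theorem}\label{5.1}

\begin{thm}
For every composition of $n$, the affine space $e+V$ defined by the composition tableau is a Weierstrass section for the action of $P'$ on $\mathfrak m$. The restriction isomorphism $\varphi:I\to\mathbb C[e+V]$ sends $f_v$ to $\pm y_v$ for each $v\in J$.
\end{thm}

\begin{proof}
A monomial $x^\Gamma$ vanishes on $e+V$ unless all lines of $\Gamma$ belong to $\ell(\mathscr D)$. By Proposition \ref{3.4}, exactly one monomial of $f_v$ survives, and it restricts to $y_v$. As $f_v\in I$ by Lemma \ref{4.2}, the map $\varphi$ is surjective.

Suppose that $0\neq f\in\ker\varphi$. By Lemma \ref{4.3} there is a non-zero polynomial $Q$ with $Q\big((f_v)_{v\in J},f\big)=0$. Take one of least degree. Applying $\varphi$ gives $Q\big((\pm y_v)_{v\in J},0\big)=0$, so $Q$ is divisible by its last variable. Cancelling $f$ in the domain $I$ gives a relation of smaller degree, a contradiction.
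\end{proof}

\subsection{The Generators}\label{5.2}

We recover the description of $I$ given in \cite{JM} and \cite{FJ1}.

\begin{cor}
The $f_v$, $v\in J$, freely generate $I$, and they are irreducible in $\mathbb C[\mathfrak m]$.
\end{cor}

\begin{proof}
The first assertion is immediate from the theorem. The group $P'$ is connected and has no non-trivial characters, so every factor of $f_v$ lies in $I$. A free generator of $I$ is irreducible in $I$.
\end{proof}

\section{Comparison with the Canonical Section}\label{6}

\subsection{The Earlier Construction}\label{6.1}

Let $\ell^{\rm can}(\mathscr D)$ be the labelled family of lines defining the canonical section of \cite[5.4]{FJ2}. Sections 3 and 4 of \cite{FJ4} use column staircases to show that it equals $\ell(\mathscr D)$. Proposition \ref{3.4} gives a shorter route.

Set $h=\max_jc_j$. We quote four properties of $\ell^{\rm can}$, on which \cite{FJ4} also draws.
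\begin{enumerate}
\item[(a)] There is a sequence $r=(r_t)_{t\geq1}$, the \emph{composition map}, whose non-zero terms are distinct boxes of $\mathscr D$ and which is zero for $t>h+1$. When a column $C_{k+1}$ of any height is adjoined on the right, the old lines are retained, and the new ones are given by (A) and (B) with $r$ in place of $T_k$. See \cite[5.4.9]{FJ2} and \cite[3.4.2, 3.6]{FJ3}.
\item[(b)] A box starts at most one line with label $1$, and a non-zero $r_t$ lies in $R^t$. See \cite[5.4.8(vi),(ix)]{FJ2}.
\item[(c)] Each pair of neighbouring columns has a full system in $\ell^{\rm can}$ whose boxes and labels are as described in Proposition \ref{3.4}. See \cite[5.4.8, 5.4.12]{FJ2}.
\item[(d)] Suppose that $C_{k+1}$ has height $h+1$. Adjoining a further column of that height on the left does not change the lines starting in $\mathscr D$, except that a line into the lowest box of $C_{k+1}$ is relabelled $\ast$. See \cite[5.4.10]{FJ2}.
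\end{enumerate}

\subsection{Equality of the Two Sections}\label{6.2}

\begin{prop}
For every diagram, $r=T_k$ and $\ell^{\rm can}(\mathscr D)=\ell(\mathscr D)$.
\end{prop}

\begin{proof}
Both families are empty if $k=1$. By (a) and induction on $k$, it is enough to deduce the first equality from the second.

Let $s$ be one of the heights $c_j$, and adjoin a column $C_{k+1}$ of height $s$. Let $C_u$ be its left neighbour. The full systems supplied by (c) and by Proposition \ref{3.4} have the same boxes. Both enter each of their boxes in $C_{u+1}\cup\cdots\cup C_k$ by the unique line of $\ell(\mathscr D)$ with label $1$ ending there. So they have the same front at $k$, that is, $\{r_1,\ldots,r_s\}=T_k^s$.

Now let $s<s'$ be consecutive values in the set $\{0,c_1,\ldots,c_k\}$. Then $r_{s+1},\ldots,r_{s'}$ is a permutation of $T_k(s+1),\ldots,T_k(s')$. If $s+2\leq t\leq s'$, no column has height $t-1$, so \eqref{rec} gives $T_k(t)\in R_t$. By (b), the place of $T_k(t)$ in $r$ is then at least $t$. Working down from $t=s'$, we see that the permutation is the identity. Hence $r_t=T_k(t)$ for all $t\leq h$.

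Both sequences vanish beyond place $h+1$, so it remains to show that they contain the same boxes. Adjoin a column of height $h+1$ on each side. The system in (c) then passes through all of $\mathscr D$. By (a) and (d), each box of $\mathscr D$ either starts a line of $\ell(\mathscr D)$ with label $1$ or occurs in $r$. By (b), applied with only the right hand column adjoined, it cannot do both. By Lemma \ref{3.3}(ii), the boxes starting no line of $\ell(\mathscr D)$ with label $1$ are exactly those of $T_k$.
\end{proof}

\section{Index of Notation}\label{7}

\noindent
\ref{1.2}.\quad $I$.\\
\ref{2.1}.\quad $\mathscr D,\ C_j,\ c_j,\ b_{i,j},\ R_i,\ R^s,\ J,\ g$.\\
\ref{2.2}.\quad $\hat P,\ P,\ P',\ p_j,\ \mathfrak m$.\\
\ref{3.1}--\ref{3.3}.\quad $T_j,\ T_j^s,\ \ell(\mathscr D),\ e,\ V,\ y_j$.\\
\ref{4.1}, \ref{4.2}.\quad $\sgn\Gamma,\ x^\Gamma,\ f_v$.\\
\ref{6.1}.\quad $\ell^{\rm can}(\mathscr D),\ h,\ r_t$.

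\section{A Worked Example}\label{8}

For comparison we use the composition $(1,2,4,3,2,3,4,1,1,2)$ of \cite[Sect.~8]{FJ4}. Here $J=\{5,\ldots,10\}$. The recursion \eqref{rec} gives the following tableau, with repeated entries in boldface.
$$
\begin{array}{cccccccccc}
T_1&T_2&T_3&T_4&T_5&T_6&T_7&T_8&T_9&T_{10}\\ \hline
1&2&4&8&11&13&16&20&21&22\\
&3&5&9&12&14&17&\mathbf{16}&\mathbf{20}&23\\
&&6&10&\mathbf{9}&15&18&\mathbf{18}&\mathbf{18}&\mathbf{20}\\
&&7&\mathbf{7}&\mathbf{7}&\mathbf{9}&19&\mathbf{19}&\mathbf{19}&\mathbf{19}\\
&&&&&&\mathbf{9}&\mathbf{9}&\mathbf{9}&\mathbf{9}
\end{array}
$$
For the pair $C_5,C_{10}$ of height $2$, the successive fronts are read from the top two rows:
$$\{11,12\},\ \{13,14\},\ \{16,17\},\ \{20,16\},\ \{21,20\},\ \{22,23\}.$$
At $C_8$ the box $17$ is discarded, so its composite line must enter $20$ while the other waits at $16$. At $C_9$ the box $16$ is discarded in turn. The full system is
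$$11\to13\to16\to21\to22,\qquad 12\to14\to17\to20\overset{\ast}{\to}23.$$
Hence $f_{10}$ restricts on $e+V$ to the co-ordinate $y_{10}=x_{20,23}$.

\end{document}
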